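\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linktocpage]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathscr{F}^{\leq N}_+}
\newcommand{\HB}{\mathbb{H}_{\mathrm{B}}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\diff}{\mathrm{d}}

\title[A Short Proof of Norm Approximation with Linear Growth of Error]
{A Short Proof of the Norm Approximation with Linear Growth of Error for Mean-Field Bosons}
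\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedikter, Boccato and Morellini recently showed that, for mean-field bosons on the three-dimensional torus, Bogolyubov theory describes the evolution of finitely many excitations of the condensate in norm, with an error linear in time. We give a short, self-contained proof. The Hamiltonian is diagonalized one pair of opposite momenta at a time, in such a way that the kinetic energy produces no error and every remainder is proportional to a Fourier coefficient of the potential. The momentum cutoff of the original theorem may be chosen freely. Without it, the error is of order $|t|N^{-1/2}$ as soon as the Fourier coefficients are summable.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Lambda=\R^3/\Z^3$ be the unit torus, and set $\Lambda^*=2\pi\Z^3$ and $\Lambda^*_+=\Lambda^*\setminus\{0\}$. A gas of $N$ bosons in the mean-field regime is described by the Hamiltonian
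\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N(-\Delta_j)+\frac1N\sum_{i<j}V(x_i-x_j)\;,\qquad
V(x)=\sum_{p\in\Lambda^*}\hV(p)e^{ip\cdot x}\;,
\end{equation}
acting on the space $L^2_s(\Lambda^N)$ of symmetric wavefunctions. Throughout, $\hV$ is real and even, and
\begin{equation}\label{eq:assumption}
\sum_{p\in\Lambda^*}|\hV(p)|<\infty\;,\qquad
p^2+2\hV(p)>0\quad\text{for all }p\in\Lambda^*_+\;.
\end{equation}
In particular $V$ is bounded, and $H_N$ is self-adjoint on the domain of the kinetic energy.

When almost all particles are condensed, Bogolyubov's theory \cite{Bog47} predicts that the remaining ones evolve as independent quasiparticles. Norm approximations of this kind have a long history; see \cite{Hep74,GV79,GMM10,LNS15}. For a general time-dependent condensate, the error bounds typically grow exponentially in time. In $\R^3$ dispersion gives much better bounds \cite{NRS25}, but this mechanism is not available on the torus. There, following a strategy developed for fermions in \cite{BNPSS22}, Benedikter, Boccato and Morellini \cite{BBM26} obtained an error linear in time for finitely many excitations of the constant condensate.

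Duhamel's formula reduces their theorem to a static statement: a generalized Bogolyubov transformation $T$ diagonalizes $H_N$, up to a remainder which is small in norm on states with few excitations. The corresponding statement for quadratic forms is due to Seiringer \cite{Sei11}, and related operator bounds are in \cite{NS15}. To get the norm estimate, the authors of \cite{BBM26} split the Hamiltonian into terms of degree up to four in the excitation fields. They follow the cubic term, the quartic term and a kinetic error term through the conjugation by three separate commutator arguments. The quadratic term is treated by conjugating each field operator, which produces a remainder given by an infinite series, as in \cite{BBCS19}. These remainders are then multiplied by $p^2$, and a momentum cutoff is used to sum them.

In the present paper we prove the theorem without these steps. We write the interaction as a sum of squares of density modes, so that one estimate by the number of excitations covers all its non-quadratic terms. We leave the kinetic energy as it is, because its commutator with the generator of $T$ has no error term. Finally, we conjugate the quadratic Hamiltonian of a pair of momenta $\pm p$ as a whole, by a single differentiation. The resulting error is proportional to $\hV(p)$ and can simply be summed. The number of excitations is the only quantity whose growth under $T$ has to be controlled.

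These devices have precedents. The closest is the work of Christiansen, Hainzl and Nam on the correlation energy of the Fermi gas; see \cite[Section~5]{CHN23a} and \cite[Section~1.2]{CHN23b}. They factorize the interaction in the same way, exploit the exact commutator with the kinetic energy, and transform quadratic operators rather than single fields. For exact bosons, the interpolation we use is a standard way of diagonalizing a quadratic Hamiltonian; see for instance \cite{Saf02}. The commutator of pair operators in Lemma~\ref{lem:comm} is computed in \cite[Section~3]{HST22}, and Lemma~\ref{lem:stab} is a version of a bound from \cite{Sei11,BS19}. Our contribution is to combine these ideas into a mode-by-mode norm estimate for the Bose gas. No result from the cited papers is used in the proof.

\subsection{Second Quantization}
For $p\in\Lambda^*$, let $a_p^*$ and $a_p$ be the creation and annihilation operators of the plane wave $f_p(x)=e^{-ip\cdot x}$, so that $[a_p,a_q^*]=\delta_{p,q}$ and $[a_p,a_q]=0$. We write
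\[
n_p=a_p^*a_p\;,\qquad \cN_+=\sum_{p\in\Lambda^*_+}n_p\;,\qquad \cK=\sum_{p\in\Lambda^*_+}p^2n_p\;.
\]
Let $\mathscr{F}_+$ be the bosonic Fock space over $L^2_\perp(\Lambda)=\{f_0\}^\perp$, with vacuum $\Omega$, and let $\cF$ be its subspace on which $\cN_+\leq N$.

The joint eigenvectors of the $n_p$ form an orthonormal basis of $L^2_s(\Lambda^N)$, the occupation number basis. On this space $n_0=N-\cN_+$, so forgetting $n_0$ defines a unitary map
\[
U_N:L^2_s(\Lambda^N)\to\cF\;.
\]
This is the excitation map of \cite{LNSS15}. Through $U_N$, we regard every number-conserving expression in the $a_p$ and $a_p^*$, $p\in\Lambda^*$, as an operator on $\cF$. With this convention, the modified annihilation operators are
\begin{equation}\label{eq:b}
b_p=\frac{a_0^*a_p}{\sqrt N}=\sqrt{\frac{N-\cN_+}{N}}\,a_p\;,\qquad p\in\Lambda^*_+\;.
\end{equation}
They commute with each other and have norm at most $\sqrt N$. For $\varphi\in\ell^2(\Lambda^*_+)$ we set $b^*(\varphi)=\sum_p\varphi(p)b_p^*$.

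\subsection{Excitation Hamiltonian}
The operator to be diagonalized is $\cL_N=U_NH_NU_N^*$. For $p\in\Lambda^*_+$, define
\[
\omega_p=\sqrt{p^4+2p^2\hV(p)}\;,\qquad
\theta_p=\frac14\log\frac{p^2}{p^2+2\hV(p)}\;.
\]
Since $\omega_pe^{2\theta_p}=p^2$ and $\omega_pe^{-2\theta_p}=p^2+2\hV(p)$, we have
\begin{equation}\label{eq:hyp}
\omega_p\cosh(2\theta_p)=p^2+\hV(p)\;,\qquad
\omega_p\sinh(2\theta_p)=-\hV(p)\;.
\end{equation}
We denote universal constants by $C$, and constants depending only on $V$ by $C_V$. Both $|x|$ and $\cosh x-1$ are at most $|\sinh x|$, and $\inf_p\omega_p>0$ by \eqref{eq:assumption}. Hence \eqref{eq:hyp} gives
\begin{equation}\label{eq:coeff}
\sum_{p\in\Lambda^*_+}|\theta_p|\leq C_V\;,\qquad
0\leq p^2+\hV(p)-\omega_p\leq|\hV(p)|\;.
\end{equation}

Let $P=-P$ be any symmetric subset of $\Lambda^*_+$. It may be infinite and may depend on $N$. Put $\eta_p=\theta_p$ for $p\in P$ and $\eta_p=0$ otherwise. The associated generalized Bogolyubov transformation is
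\begin{equation}\label{eq:T}
T=e^B\;,\qquad B=\frac12\sum_{q\in\Lambda^*_+}\eta_q(A_q^*-A_q)\;,\qquad A_q=b_qb_{-q}\;.
\end{equation}
The operator $B$ is bounded and skew-adjoint, so $T$ is unitary on $\cF$. Bogolyubov theory predicts that $T^*\cL_NT$ is close to $E_N+\HB$, where
\begin{equation}\label{eq:EN}
E_N=\frac{N-1}{2}\hV(0)-\frac12\sum_{p\in\Lambda^*_+}\big(p^2+\hV(p)-\omega_p\big)\;,\qquad
\HB=\sum_{p\in\Lambda^*_+}\omega_pn_p\;.
\end{equation}
The constant $E_N$ is the one in \cite{BBM26}, where $-\hV(0)/2$ appears as the term $p=0$ of the sum.

\subsection{Main Result}
Given $m\leq N$ and normalized $\varphi_1,\ldots,\varphi_m\in\ell^2(\Lambda^*_+)$, let
\begin{equation}\label{eq:xi}
\xi_t=\frac1{Z_m}b^*(\varphi_{1,t})\cdots b^*(\varphi_{m,t})\Omega\;,\qquad
\varphi_{j,t}(p)=e^{-i\omega_pt}\varphi_j(p)\;,
\end{equation}
where $Z_m$ normalizes the initial vector $\xi=\xi_0$. The size of the error is governed by
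\[
\delta_N=N^{-1/2}+\sum_{p\in\Lambda^*_+\setminus P}|\hV(p)|\;.
\]

\begin{thm}[Main result]\label{thm:main}
Assume \eqref{eq:assumption}. There is a constant $C_V$ such that, for every $N$, every symmetric set $P\subset\Lambda^*_+$, every $\xi_t$ as in \eqref{eq:xi} and every $t\in\R$,
\begin{equation}\label{eq:main}
\big\|e^{-iH_Nt}U_N^*T\xi-e^{-iE_Nt}U_N^*T\xi_t\big\|\leq C_V(m+1)^{3/2}\,\delta_N\,|t|\;.
\end{equation}
\end{thm}

Taking for $P$ a ball, we recover \cite[Theorem~1.1]{BBM26}.

\begin{cor}\label{cor:BBM}
Let the interaction be the periodization of a real, radial function in $L^1(\R^3)$ whose Fourier transform $\hV$ satisfies $p^2+2\hV(p)>0$ on $\Lambda^*_+$. Suppose that $|\hV(p)|\leq C_V|p|^{-3-\varepsilon}$ for $|p|\geq p_0$, with some $\varepsilon,p_0>0$. Let
\[
P=\{p\in\Lambda^*_+:|p|\leq N^\alpha\}\;,\qquad
\alpha\geq\min\Big\{\frac1{5+\varepsilon},\frac1{2\varepsilon}\Big\}\;.
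\]
Then, if $N^\alpha\geq p_0$, we have for all $t\in\R$
\[
\big\|e^{-iH_Nt}U_N^*T\xi-e^{-iE_Nt}U_N^*T\xi_t\big\|
\leq C_V(m+1)^{3/2}|t|\times
\begin{cases}
N^{-1/2}&\text{if }\varepsilon\geq5\;,\\
\varepsilon^{-1}N^{-\frac{\varepsilon}{5+\varepsilon}}&\text{if }\varepsilon<5\;.
\end{cases}
\]
\end{cor}

\begin{rmk}\leavevmode
\begin{itemize}
\item[(i)] In \cite{BBM26} the exponent $\alpha$ is fixed by optimizing an error of order $N^{-1/2}+N^{-\varepsilon\alpha}+N^{5\alpha-1}$. Every optimal value, in particular $\alpha=1/(5+\varepsilon)$, is covered by Corollary~\ref{cor:BBM}. The term $N^{5\alpha-1}$ does not occur in our argument.
\item[(ii)] For $P=\Lambda^*_+$ we have $\delta_N=N^{-1/2}$. Thus, if the initial state is prepared without a cutoff, the rate $N^{-1/2}$ holds for every $\varepsilon>0$, and indeed under \eqref{eq:assumption} alone.
\item[(iii)] In \cite{BBM26} the $\varphi_j$ are supported in a ball of radius $\sqrt\sigma$, and the constant is of the form $C_{V,\sigma}m^2$. Here no condition on the supports is needed.
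\end{itemize}
\end{rmk}

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:reduction} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:BBM} from a time-independent estimate, Proposition~\ref{prop:static}. Section~\ref{sec:estimates} contains three short lemmas, which are combined in Section~\ref{sec:proof} to prove the proposition.

\section{Reduction to a Time-Independent Error Estimate}\label{sec:reduction}

All errors will be measured in one weighted norm. For a bounded operator $R$ on $\cF$, set
\[
\|R\|_*=\|RW^{-3/2}\|\;,\qquad W=\cN_++1\;.
\]
For fixed $N$, this norm is equivalent to the operator norm.

\begin{prop}\label{prop:static}
Assume \eqref{eq:assumption}. Then $T$ maps the domain of $\cK$ onto itself, and
\begin{equation}\label{eq:static}
T^*\cL_NT=E_N+\HB+\cE_N
\end{equation}
with a bounded operator $\cE_N$ satisfying $\|\cE_N\|_*\leq C_V\delta_N$.
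\end{prop}

As in \cite{BNPSS22,BBM26}, the dynamical statement follows by Duhamel's formula.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In the occupation number basis one sees that $e^{-i\HB t}b_p^*=e^{-i\omega_pt}b_p^*e^{-i\HB t}$. Since $\HB\Omega=0$, it follows that $\xi_t=e^{-i\HB t}\xi$. In particular $\xi_t$ is a unit vector, and $W\xi_t=(m+1)\xi_t$. By \eqref{eq:static}, the left-hand side of \eqref{eq:main} equals
\begin{align*}
\big\|e^{-i(\HB+\cE_N)t}\xi-e^{-i\HB t}\xi\big\|
&=\Big\|\int_0^te^{-i(\HB+\cE_N)(t-s)}\cE_N\xi_s\,\diff s\Big\|\\
&\leq(m+1)^{3/2}\|\cE_N\|_*\,|t|\;.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BBM}]
The Fourier coefficients of the periodization are the values of $\hV$ on $\Lambda^*$. They are real and even, and they satisfy \eqref{eq:assumption}. Summing over the shells $2^kN^\alpha<|p|\leq2^{k+1}N^\alpha$, we find
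\[
\delta_N\leq N^{-1/2}+C_V\sum_{k\geq0}(2^kN^\alpha)^{-\varepsilon}
\leq N^{-1/2}+C_V(1+\varepsilon^{-1})N^{-\varepsilon\alpha}\;.
\]
As $\varepsilon\alpha\geq\min\{\varepsilon/(5+\varepsilon),1/2\}$, the claim follows from \eqref{eq:main}.
\end{proof}

\section{Error Estimates and Their Stability under Conjugation}\label{sec:estimates}

In this section $p,q\in\Lambda^*_+$. From \eqref{eq:b} and $n_0=N-\cN_+$ we get
\begin{equation}\label{eq:bb}
b_p^*b_p=n_p\Big(1-\frac{\cN_+-1}{N}\Big)\;,\qquad
b_pb_p^*=(n_p+1)\Big(1-\frac{\cN_+}{N}\Big)\;.
\end{equation}
Thus each of $a_p,a_p^*,b_p,b_p^*$ has norm at most $\sqrt{n+1}$ on the sector $\cN_+=n$, which it maps into a neighbouring sector. A product $R$ of $k\leq4$ of these operators therefore obeys
\begin{equation}\label{eq:count}
\|R\zeta\|\leq C\|W^{k/2}\zeta\|\;.
\end{equation}
Moreover, $W\leq2N$ on $\cF$, so that
\begin{equation}\label{eq:trade}
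N^{-1}\|W^2\zeta\|\leq CN^{-1/2}\|W^{3/2}\zeta\|\qquad\text{for all }\zeta\in\cF\;.
\end{equation}

We first show that conjugation by $T_s=e^{sB}$ keeps errors small.

\begin{lem}\label{lem:stab}
For every bounded $R$ and every $s\in[0,1]$, we have $\|T_s^*RT_s\|_*\leq C_V\|R\|_*$.
\end{lem}

\begin{proof}
It suffices to show that $\|W^{3/2}T_s\zeta\|\leq C_V\|W^{3/2}\zeta\|$. Since $A_q^*$ raises $W$ by two and $A_q$ lowers it by two, we have $W^{3/2}BW^{-3/2}=B+D$ with
\[
D=\frac12\sum_q\eta_q\big(A_q^*\,g_+(W)-A_q\,g_-(W)\big)\;,\qquad
g_\pm(w)=|1\pm2/w|^{3/2}-1\;.
\]
For $w\geq1$ we have $|g_\pm(w)|\leq6/w$, so $\|D\|\leq C_V$ by \eqref{eq:count} and \eqref{eq:coeff}. The vector $u_s=W^{3/2}T_s\zeta$ solves $\partial_su_s=(B+D)u_s$. As $B$ is skew-adjoint, $\partial_s\|u_s\|^2\leq2\|D\|\|u_s\|^2$, and hence $\|u_s\|\leq e^{\|D\|}\|u_0\|$.
\end{proof}

The remaining two lemmas concern the bounded self-adjoint operators
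\[
X_p=n_p+n_{-p}+1\;,\qquad Y_p=A_p^*+A_p\;.
\]
Note that $X_p$ commutes with $W$ and that $0\leq X_p\leq W$. The interaction is expressed through these operators by way of the density modes
\[
\rho_p=\sum_{j=1}^Nf_p(x_j)=\sum_{r\in\Lambda^*}a^*_{r+p}a_r\;.
\]

\begin{lem}\label{lem:density}
We have $\|N^{-1}\rho_p\rho_{-p}-X_p-Y_p\|_*\leq CN^{-1/2}$.
\end{lem}

\begin{proof}
Separating the terms $r=0$ and $r=-p$ gives
\[
\rho_p=\sqrt N\,\phi_p+d_p\;,\qquad
\phi_p=b_p^*+b_{-p}\;,\qquad
d_p=\sum_{r\neq0,-p}a^*_{r+p}a_r\;.
\]
The operator $d_p$ is the second quantization of a contraction, namely of multiplication by $f_p$ compressed to $L^2_\perp(\Lambda)$. It therefore commutes with $\cN_+$ and satisfies $\|d_p\zeta\|\leq\|\cN_+\zeta\|$. By \eqref{eq:bb},
\[
\phi_p\phi_{-p}=Y_p+b_p^*b_p+b_{-p}b_{-p}^*=X_p+Y_p+N^{-1}(n_p-X_p\cN_+)\;,
\]
and so
\[
N^{-1}\rho_p\rho_{-p}-X_p-Y_p
=\frac{\phi_pd_{-p}+d_p\phi_{-p}}{\sqrt N}+\frac{d_pd_{-p}+n_p-X_p\cN_+}{N}\;.
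\]
Applied to a vector $\zeta$, the first numerator is bounded in norm by $C\|W^{3/2}\zeta\|$ and the second by $C\|W^2\zeta\|$. We conclude with \eqref{eq:trade}.
\end{proof}

\begin{lem}\label{lem:comm}
We have
\begin{equation}\label{eq:comm}
[X_p,B]=2\eta_pY_p\;,\qquad [Y_p,B]=2\eta_pX_p+R_p\;,
\end{equation}
where $\|R_p\|_*\leq C_VN^{-1/2}$.
\end{lem}

\begin{proof}
The first identity follows from $[X_p,A_q^*]=2(\delta_{p,q}+\delta_{p,-q})A_p^*$ and its adjoint. For the second, write $A_p=N^{-1}(a_0^*)^2a_pa_{-p}$. The canonical commutation relations give
\[
[a_pa_{-p},a_q^*a_{-q}^*]=(\delta_{p,q}+\delta_{p,-q})X_p\;,\qquad
[a_0^2,(a_0^*)^2]=4n_0+2\;,
\]
and $(a_0^*)^2a_0^2=n_0(n_0-1)$. Since $[A_p,A_q]=0$, we obtain
\[
[A_p,B]=\frac12\sum_q\eta_q[A_p,A_q^*]=\eta_pX_p+S_p\;,
\]
where
\[
S_p=-\eta_pX_p\Big(1-\frac{n_0(n_0-1)}{N^2}\Big)-\frac{2n_0+1}{N^2}\sum_q\eta_q\,a_q^*a_{-q}^*a_pa_{-p}\;.
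\]
Adding the adjoint relation $[A_p^*,B]=\eta_pX_p+S_p^*$ gives \eqref{eq:comm} with $R_p=S_p+S_p^*$. Now
\[
0\leq1-\frac{n_0(n_0-1)}{N^2}\leq\frac{2W}N\;,\qquad
0\leq\frac{2n_0+1}{N^2}\leq\frac3N\;.
\]
Hence $\|R_p\zeta\|\leq C_VN^{-1}\|W^2\zeta\|$ by \eqref{eq:count} and \eqref{eq:coeff}, and \eqref{eq:trade} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{prop:static}}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:static}]
We start with the quadratic Hamiltonian of a single pair of momenta $\pm p\in\Lambda^*_+$,
\[
h_p=p^2X_p+\hV(p)(X_p+Y_p)\;,
\]
and claim that
\begin{equation}\label{eq:mode}
\|T^*h_pT-\omega_pX_p\|_*\leq C_V|\hV(p)|\times
\begin{cases}
N^{-1/2}&\text{if }p\in P\;,\\
1&\text{if }p\notin P\;.
\end{cases}
\end{equation}
For $p\in P$, consider
\[
h_p(s)=\omega_p\big(\cosh(2s\eta_p)X_p-\sinh(2s\eta_p)Y_p\big)\;,\qquad s\in[0,1]\;.
\]
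Then $h_p(0)=\omega_pX_p$, and $h_p(1)=h_p$ by \eqref{eq:hyp}. When we differentiate and insert \eqref{eq:comm}, the multiples of $X_p$ and $Y_p$ cancel:
\[
\frac{\diff}{\diff s}\,T_s^*h_p(s)T_s
=T_s^*\big(h_p'(s)+[h_p(s),B]\big)T_s
=-\omega_p\sinh(2s\eta_p)\,T_s^*R_pT_s\;.
\]
By \eqref{eq:hyp} again, $\omega_p|\sinh(2s\eta_p)|\leq|\hV(p)|$. Integrating over $s$ and using Lemmas~\ref{lem:stab} and~\ref{lem:comm}, we obtain the first case of \eqref{eq:mode}. For $p\notin P$ we have $\eta_p=0$, so $X_p$ commutes with $T$ by \eqref{eq:comm}. Therefore
\[
T^*h_pT-\omega_pX_p=T^*\Big(\big(p^2+\hV(p)-\omega_p\big)X_p+\hV(p)Y_p\Big)T\;.
\]
The second case of \eqref{eq:mode} now follows from \eqref{eq:coeff}, Lemma~\ref{lem:stab} and $\|X_p\|_*+\|Y_p\|_*\leq C$.

Next we sum over $p$. Inserting $\sum_{i\neq j}e^{ip\cdot(x_i-x_j)}=\rho_p\rho_{-p}-N$ in \eqref{eq:HN}, and recalling \eqref{eq:EN}, we have
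\begin{align}
\cL_N&=\frac{N-1}2\hV(0)+\frac12\sum_{p\in\Lambda^*_+}\Big(p^2X_p+\hV(p)\frac{\rho_p\rho_{-p}}N-p^2-\hV(p)\Big)\;,\label{eq:sum1}\\
E_N+\HB&=\frac{N-1}2\hV(0)+\frac12\sum_{p\in\Lambda^*_+}\Big(\omega_pX_p-p^2-\hV(p)\Big)\;.\label{eq:sum2}
\end{align}
Conjugating \eqref{eq:sum1} by $T$ and subtracting \eqref{eq:sum2} term by term gives \eqref{eq:static} with
\begin{equation}\label{eq:sum3}
\cE_N=\frac12\sum_{p\in\Lambda^*_+}\Big[\big(T^*h_pT-\omega_pX_p\big)
+\hV(p)\,T^*\Big(\frac{\rho_p\rho_{-p}}N-X_p-Y_p\Big)T\Big]\;.
\end{equation}
By \eqref{eq:mode} and Lemmas~\ref{lem:stab} and~\ref{lem:density}, this series converges absolutely in $\|\cdot\|_*$, hence in operator norm, and
\[
\|\cE_N\|_*\leq C_VN^{-1/2}\sum_{p\in\Lambda^*_+}|\hV(p)|+C_V\sum_{p\in\Lambda^*_+\setminus P}|\hV(p)|\leq C_V\delta_N\;.
\]

It remains to justify the termwise subtraction. If all three sums are restricted to $|p|\leq L$, then \eqref{eq:static} becomes an identity between bounded operators. By \eqref{eq:assumption} and \eqref{eq:coeff}, the truncations of \eqref{eq:sum1} and \eqref{eq:sum2} differ from $\cK_L=\sum_{|p|\leq L}p^2n_p$ by operators which converge in norm as $L\to\infty$. The truncated identity thus shows that $\cK_LT\zeta$ converges if and only if $\cK_L\zeta$ does. By monotone convergence in the occupation number basis, $\cK_L\zeta$ converges precisely when $\zeta$ lies in the domain of $\cK$, and the limit is then $\cK\zeta$. Hence $T$ maps this domain onto itself, and letting $L\to\infty$ proves \eqref{eq:static} on it.
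\end{proof}

\end{document}
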